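# Promise Constraint Satisfaction Problems of Intermediate Parallel Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classification question for promise constraint satisfaction problems (PCSPs) with finite templates: is every tractable PCSP either in NC or P-complete? We show that the answer is no, unless NC = P. For every efficiently computable depth bound from $\log^2 n$ upwards, we construct a finite template whose PCSP is logspace-equivalent to Horn satisfiability with refutations of that depth. This yields $\mathsf{SAC}^i$-complete PCSPs for all $i\ge2$ and, if NC ≠ P, an infinite descending chain of PCSPs that are neither in NC nor P-hard. Under the same assumption, it is undecidable whether a tractable PCSP is in NC.

## 1 Introduction

Constraint satisfaction problems (CSPs) with finite templates are known for avoiding intermediate complexity. If P ≠ NP, then some problems in NP are neither in P nor NP-complete [19], but no such problem is a finite-template CSP [7, 26].

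Finer classifications show the same pattern inside P. If NC ≠ P, then some problems in P are neither in NC nor P-complete [25], yet every tractable Boolean CSP is one or the other [1]. For arbitrary finite domains, Larose and Tesson gave algebraic criteria for hardness for L, NL, $\mathsf{Mod}_p\mathsf L$ and P, and conjectured matching upper bounds for L and NL [20].

Promise CSPs [3, 4, 6] generalize CSPs. They are parameterized by a *template*, a pair of finite structures with a homomorphism $\mathbf A\to\mathbf B$:

> *Problem:* $\mathrm{PCSP}(\mathbf A,\mathbf B)$
> *Input:* A finite structure $X$.
> *Task:* Accept if $X\to\mathbf A$, and reject if $X\not\to\mathbf B$.

A basic open question about this framework is whether it also avoids intermediate complexity. The question arises between P and NP-completeness, and between NC and P-completeness. We settle the second version. The first remains open.

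We make two contributions:

- We determine the exact complexity of a family of templates. For each depth bound $g$, we construct a PCSP that is logspace-equivalent to distinguishing satisfiable Horn formulas from those with a refutation of depth at most $g(\log n)$ (Theorem 7). In particular, each class $\mathsf{SAC}^i$ with $i\ge2$ has a complete PCSP (Corollary 8).
- We deduce that, if NC ≠ P, there are infinitely many pairwise inequivalent PCSPs in P that are neither in NC nor P-hard (Theorem 9). This assumption is clearly necessary. We also show that templates solvable in logarithmic space cannot be effectively separated from P-complete ones (Theorem 6).

The usual route to intermediate problems is padding. A template cannot measure padding directly, because every satisfiable part of an instance folds onto $\mathbf A$. We therefore couple two relaxations that move in opposite directions as a parameter $j$ grows. The first asks that Horn propagation finds no contradiction before round $g(j)$. The second asks for $j$ solutions of a linear system such that each of a given set of implications holds in one of them. A homomorphism to $\mathbf B$ may choose $j$, but has to meet both demands. The second demand turns from hard to easy at $j=\Theta(\log n)$, and this ties the propagation depth to the instance size.

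**Related work.** Dichotomies between P and NP-hardness are known for symmetric Boolean PCSPs [6, 12]; see [18] for a survey. Dichotomies below P are known for list homomorphism problems [10] and for classes of infinite-domain CSPs [9]. Closest in spirit is work by Larrauri [21]. He encodes tilings in finite templates to show that solvability by linear and affine relaxations is undecidable, and that rounding these relaxations can be as hard as any TFNP problem. Those hardness results concern rounding. We know of no earlier PCSP whose decision problem was shown to lie strictly between NC and P-complete, under any standard assumption.

Several ingredients come from earlier work. Our passage from logic to templates adapts constructions by Mottet [22] and by Pinsker, Rydval, Schöbi, Spiess and Winkler [23]. Covering constraints by several assignments was introduced by Guruswami, Håstad and Sudan [15], and its analysis through matrix rank goes back to Khot and Saket [17]. Guruswami, Ren and Tang [16] reduce NP to a rank gap of $1$ versus $r$ in time $n^{O(\log r)}$. We only need to reduce from P, but require logarithmic space for $r=\Theta(\log n)$. For this we use the arithmetization of layered circuits by Goldwasser, Kalai and Rothblum [13].

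**Outline.** Section 3 shows how to describe templates by logical sentences. Section 4 expresses the two relaxations by such sentences. The main results are derived in Section 5 and discussed in Section 6. The appendix contains the proof of Theorem 5.

## 2 Preliminaries

Structures are finite, non-empty and relational, and all arities are positive. We write $|X|$ for the number of elements of $X$, and $[k]$ for $\{1,\dots,k\}$. The number of binary digits of $n\ge1$ is denoted by $\lg n$, so $n<2^{\lg n}\le2n$.

A *promise problem* is a pair of disjoint sets of yes-instances and no-instances. It lies in a complexity class if some language of the class contains all yes-instances and none of the no-instances. *Reductions* are logspace-computable maps that preserve both kinds of instances. Two problems are *equivalent* if each reduces to the other.

Circuit classes are logspace-uniform. The class $\mathsf{SAC}^i$ is defined by circuits of polynomial size and depth $O(\log^i n)$ with binary AND gates and unbounded OR gates over the input literals. It is closed under complement [5], and $\mathsf{NC}=\bigcup_i\mathsf{SAC}^i$. We use that undirected connectivity is in L [24], and that solvability of linear systems over $\mathbb F_2$ is in $\oplus\mathsf L\subseteq\mathsf{NC}^2$ [8].

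**Horn instances.** A *Horn instance* $H$ has unary relations $\mathrm{True}$ and $\mathrm{False}$ and a ternary relation $\mathrm{Rule}$. A triple $(x,y,z)\in\mathrm{Rule}$ stands for $x\wedge y\to z$. Let
$$V_0=\mathrm{True},\qquad V_{t+1}=V_t\cup\{z\mid (x,y,z)\in\mathrm{Rule}\text{ for some }x,y\in V_t\}.$$
The *depth* $\mathrm{dp}(x)$ is the least $t$ with $x\in V_t$, and $\mathrm{dp}(H)$ is the least depth of an element of $\mathrm{False}$. Both may be $\infty$. The instance is satisfiable if and only if $\mathrm{dp}(H)=\infty$, and otherwise $\mathrm{dp}(H)<|H|$. Horn satisfiability is P-complete.

A *depth bound* is a strictly increasing function $g\colon\mathbb N\to\mathbb N$ such that $g(j)\ge j^2$ and $g(j)$ is computable in binary in time polynomial in $j$.

> *Problem:* $\mathrm{Horn}_g$
> *Input:* A Horn instance $H$.
> *Task:* Accept if $\mathrm{dp}(H)=\infty$, and reject if $\mathrm{dp}(H)\le g(\lg|H|)$.

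A circuit with gates as above, together with an input, has an *associated Horn instance*. Its elements are the gates. The true literals form $\mathrm{True}$, and the output gate forms $\mathrm{False}$. There is a rule $(x,y,z)$ for each gate $z=x\wedge y$, and a rule $(x,x,z)$ for each input $x$ of an OR gate $z$. If the circuit outputs $0$, this instance is satisfiable. Otherwise its depth is at most that of the circuit.

**Successor structures.** For $\ell\ge1$ and $K\subseteq\{0,\dots,\ell\}$, let $W_{\ell,K}$ be the structure on $\{0,\dots,\ell\}$ with the successor relation $\mathrm{Succ}$ and the unary relations $\mathrm{First}=\{0\}$, $\mathrm{Last}=\{\ell\}$ and $\mathrm{Mark}=K$. We need a special case of Grädel's theorem that existential second-order Horn logic captures P on successor structures.

**Fact 1** ([14]). *Let $Q\subseteq\mathbb N^2$ be such that $(j,\ell)\in Q$ is decidable in time polynomial in $j+\ell$. There is a universal first-order sentence $\psi_Q$, with additional relation symbols, such that $W_{\ell,K}$ has an expansion satisfying $\psi_Q$ if and only if $(|K|,\ell)\in Q$. The sentence can be computed from a clocked machine for $Q$.*

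The usual constants for the two endpoints are replaced here by universally quantified variables, guarded by $\mathrm{First}$ and $\mathrm{Last}$.

## 3 Gap problems: A logical description of templates

A *monotone SNP sentence* [11] over a schema $\tau$ has the form
$$\Phi=\exists S_1\cdots\exists S_m\,\forall x_1\cdots\forall x_k\ \varphi,$$
where $\varphi$ is quantifier-free, does not use equality, and contains $\tau$-atoms only negatively. If $X\to Z$ and $Z\models\Phi$, then $X\models\Phi$: interpret each $S_i$ by its preimage.

For a $\tau$-structure $D\models\Phi$, the *gap problem* $\mathrm{Gap}(D,\Phi)$ has as yes-instances the structures $X\to D$, and as no-instances the structures $X\not\models\Phi$.

**Theorem 2.** *From $D$ and $\Phi$ with $D\models\Phi$ one can compute a finite template $(\mathbf A,\mathbf B)$ such that $\mathrm{PCSP}(\mathbf A,\mathbf B)$ is equivalent to $\mathrm{Gap}(D,\Phi)$.*

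*Proof.* We may assume that all arities are at most $k$. All atoms below are over the variables $x_1,\dots,x_k$, and an *$S$-atom* is an atom with one of the symbols $S_i$.

The new schema has a binary symbol $P_\pi$ for each $\pi\colon[k]\to[k]$, and a unary symbol $U_\Delta$ for each set $\Delta$ of $\tau$-atoms. For a $\tau$-structure $X$, let $X^{[k]}$ have universe $X^k$ and relations
$$P_\pi=\{(a,a\circ\pi)\mid a\in X^k\},\qquad U_\Delta=\{a\mid a\text{ satisfies all atoms of }\Delta\text{ in }X\}.$$
Set $\mathbf A=D^{[k]}$.

The elements of $\mathbf B$ are the sets $t$ of $S$-atoms. Let $\alpha^\pi$ arise from an atom $\alpha$ by replacing each $x_i$ with $x_{\pi(i)}$, and let $t\circ\pi=\{\alpha\mid\alpha^\pi\in t\}$. In $\mathbf B$, the relation $P_\pi$ consists of all pairs $(t,t\circ\pi)$. The relation $U_\Delta$ contains $t$ if $\varphi$ holds when exactly the atoms of $\Delta\cup t$ are true. We claim that
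$$X\models\Phi\iff X^{[k]}\to\mathbf B.\tag{1}$$

Suppose first that relations witnessing $\Phi$ are given. Map each tuple $a$ to the set of $S$-atoms that it satisfies. This map preserves each $P_\pi$. It also preserves each $U_\Delta$, because $\varphi$ stays true when true $\tau$-atoms outside $\Delta$ are made false.

Conversely, let $h\colon X^{[k]}\to\mathbf B$ be a homomorphism. For a quantified symbol $S$ of arity $s$, put $(c_1,\dots,c_s)$ into $S$ if
$$S(x_1,\dots,x_s)\in h(c_1,\dots,c_s,c_s,\dots,c_s).$$
Apply $h(a\circ\pi)=h(a)\circ\pi$ to $\pi=(i_1,\dots,i_s,i_s,\dots,i_s)$. It shows that $a$ satisfies $S(x_{i_1},\dots,x_{i_s})$ exactly if this atom lies in $h(a)$. Now let $\Delta$ be the set of all $\tau$-atoms satisfied by $a$. Then $h(a)\in U_\Delta$ says that $a$ satisfies $\varphi$. This proves (1).

By (1), we have $\mathbf A\to\mathbf B$, and $X\mapsto X^{[k]}$ reduces the gap problem to the PCSP.

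For the converse reduction, let $Y$ be an instance of the PCSP. The universe of the $\tau$-structure $\Gamma(Y)$ is $Y\times[k]$, modulo the equivalence relation generated by $(y',i)\sim(y,\pi(i))$ for all $(y,y')\in P_\pi$ and $i\in[k]$. For each $y\in U_\Delta$ and each atom $R(x_{i_1},\dots,x_{i_s})\in\Delta$, the classes of $(y,i_1),\dots,(y,i_s)$ form a tuple of $R$. This structure is computable in logarithmic space by undirected connectivity.

By construction, $\Gamma(Y)\to Z$ holds if and only if $Y\to Z^{[k]}$, for every $\tau$-structure $Z$. Taking $Z=D$ shows that $Y\to\mathbf A$ implies $\Gamma(Y)\to D$. Taking $Z=\Gamma(Y)$ and using (1) shows that $\Gamma(Y)\models\Phi$ implies $Y\to\mathbf B$. So $\Gamma$ is a reduction. ∎

## 4 The expressive power of gap problems

We now express the two relaxations from the introduction. First we use a Horn refutation to force a successor structure, which we call a *ruler*. Then we use the marked positions of the ruler to index solutions of a linear system.

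### 4.1 From refutations to rulers

Fix $Q$ as in Fact 1. The *ruler symbols* are $\mathrm{Succ}$, $\mathrm{First}$, $\mathrm{Last}$, $\mathrm{Mark}$, the additional symbols of $\psi_Q$, and a new binary symbol $\preceq$. We write $x\approx y$ for $x\preceq y\wedge y\preceq x$, and $x\prec y$ for $\neg\,y\preceq x$. Let $\theta_Q$ be the universal closure of the following conditions.

- **(R1)** The relation $\preceq$ is a total preorder, and all ruler relations are invariant under $\approx$.
- **(R2)** $\mathrm{Succ}(x,y)$ implies $x\prec y$ and $\neg(x\prec z\wedge z\prec y)$. Further, $\mathrm{First}(x)$ implies $x\preceq z$ and $\neg\mathrm{Last}(x)$, and $\mathrm{Last}(x)$ implies $z\preceq x$.
- **(R3)** The sentence $\psi_Q$ holds, with equality replaced by $\approx$.
- **(R4)** $\mathrm{True}(x)$ implies $\mathrm{First}(x)$, and $\mathrm{False}(x)$ implies $\mathrm{Last}(x)$. Further, $\mathrm{Rule}(x,y,z)$ implies
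$$z\preceq x\ \vee\ z\preceq y\ \vee\ \mathrm{Succ}(x,z)\ \vee\ \mathrm{Succ}(y,z).$$

The sentence $\theta_Q$ is equality-free and contains the Horn symbols only negatively. An expansion of $H$ *follows* $W_{\ell,K}$ along a map $\lambda\colon H\to\{0,\dots,\ell\}$ if its relations $\mathrm{Succ}$, $\mathrm{First}$, $\mathrm{Last}$ and $\mathrm{Mark}$ are the $\lambda$-preimages of those of $W_{\ell,K}$.

**Lemma 3.** *Let $H$ be a Horn instance.*

*(a) Suppose that $1\le\ell\le\mathrm{dp}(H)$, $K\subseteq\{0,\dots,\ell\}$ and $(|K|,\ell)\in Q$. Then some expansion of $H$ satisfies $\theta_Q$ and follows $W_{\ell,K}$ along some map.*

*(b) Suppose that $\mathrm{dp}(H)<\infty$. Then every expansion of $H$ that satisfies $\theta_Q$ follows some $W_{\ell,K}$ along a surjective map, where $\ell\le\mathrm{dp}(H)$ and $(|K|,\ell)\in Q$.*

*Proof.* (a) Expand $W_{\ell,K}$ to a model of $\psi_Q$, and interpret $\preceq$ by the natural order. Pull all ruler relations back along $\lambda(x)=\min(\mathrm{dp}(x),\ell)$. Conditions (R1)–(R3) are universal and equality-free, so they carry over to $H$. Condition (R4) holds because $\lambda$ is $0$ on $\mathrm{True}$, is $\ell$ on $\mathrm{False}$, and satisfies $\lambda(z)\le\max(\lambda(x),\lambda(y))+1$ for every rule $(x,y,z)$.

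(b) Number the $\approx$-classes $0,\dots,\ell$ in increasing order, and let $\lambda(x)$ be the number of the class of $x$. Call $i$ *linked* if $\mathrm{First}$ holds on class $0$ and $\mathrm{Succ}$ holds from class $i'-1$ to class $i'$ for all $1\le i'\le i$.

We show by induction on $t$ that, for each $z\in V_t$, the number $\lambda(z)$ is linked and at most $t$. For $t=0$ this follows from (R4) and (R2). Suppose that a rule derives $z$ from $x,y\in V_t$. By (R4) there are two cases. Either $\lambda(z)\le\max(\lambda(x),\lambda(y))$, or $\mathrm{Succ}$ leads to $z$ from $x$ or $y$. In the latter case, $z$ lies in the next class by (R2). In both cases $\lambda(z)$ is linked and at most $t+1$.

An element of $\mathrm{False}$ of least depth satisfies $\mathrm{Last}$, and so lies in class $\ell$. Hence $\ell$ is linked and $\ell\le\mathrm{dp}(H)$. By (R1) and (R2), we have $\ell\ge1$, and the quotient of the ruler relations by $\approx$ is an expansion of some $W_{\ell,K}$. It satisfies $\psi_Q$ by (R3), so $(|K|,\ell)\in Q$. ∎

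### 4.2 Relating rulers to covers

A *covering instance* has a unary relation $\mathrm{One}$, a ternary relation $\mathrm{Sum}$ and a binary relation $\mathrm{Imp}$. A *linear solution* is a map $\eta$ from its universe to $\mathbb F_2$ such that $\eta(x)=1$ for $x\in\mathrm{One}$, and $\eta(x)+\eta(y)=\eta(z)$ for $(x,y,z)\in\mathrm{Sum}$. It *violates* a pair $(x,y)$ if $\eta(x)=1$ and $\eta(y)=0$, and *satisfies* the pair otherwise. A *$j$-cover* is a list of $j$ linear solutions such that every pair in $\mathrm{Imp}$ is satisfied by at least one of them.

Let $\tau$ consist of the three Horn symbols and the three covering symbols. Depth and covers of a $\tau$-structure refer to the respective reducts. Let $D$ be the $\tau$-structure on $\{0,1\}$ with
$$\mathrm{True}=\mathrm{One}=\{1\},\qquad\mathrm{False}=\{0\},\qquad\mathrm{Rule}=\{0,1\}^3\setminus\{(1,1,0)\},$$
$$\mathrm{Sum}=\{(x,y,z)\mid x+y\equiv z\bmod 2\},\qquad\mathrm{Imp}=\{0,1\}^2\setminus\{(1,0)\}.$$

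**Lemma 4.** *For every depth bound $g$ there is a monotone SNP sentence $\Phi_g$ over $\tau$ with the following properties.*

*(a) If $X$ has a $j$-cover with $j\ge1$ and $g(j)\le\mathrm{dp}(X)$, then $X\models\Phi_g$.*

*(b) If $X\models\Phi_g$ and $\mathrm{dp}(X)<\infty$, then $X$ has a $j$-cover for some $j\ge0$ with $g(j)\le\mathrm{dp}(X)$.*

*Proof.* Let $Q=\{(j,\ell)\mid g(j)\le\ell\}$. The sentence quantifies the ruler symbols, a binary symbol $\mathrm{Val}$ and a ternary symbol $\mathrm{Seen}$. Abbreviate
$$\mathrm{ok}(p,x,y):=\mathrm{Mark}(p)\wedge\big(\mathrm{Val}(p,x)\to\mathrm{Val}(p,y)\big).$$
The first-order part consists of $\theta_Q$ and the universal closures of
$$\begin{aligned}
\mathrm{Mark}(p)\wedge\mathrm{One}(x)&\to\mathrm{Val}(p,x),\\
\mathrm{Mark}(p)\wedge\mathrm{Sum}(x,y,z)&\to\big((\mathrm{Val}(p,x)\oplus\mathrm{Val}(p,y))\leftrightarrow\mathrm{Val}(p,z)\big),\\
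\mathrm{First}(p)\wedge\mathrm{Seen}(p,x,y)&\to\mathrm{ok}(p,x,y),\\
\mathrm{Succ}(p,p')\wedge\mathrm{Seen}(p',x,y)&\to\mathrm{Seen}(p,x,y)\vee\mathrm{ok}(p',x,y),\\
\mathrm{Last}(p)\wedge\mathrm{Imp}(x,y)&\to\mathrm{Seen}(p,x,y).
\end{aligned}$$

(a) Let $\eta_0,\dots,\eta_{j-1}$ be a cover. Apply Lemma 3(a) with $\ell=g(j)\ge j$ and $K=\{0,\dots,j-1\}$, and let $\lambda$ be the resulting map. Let $\mathrm{Val}(p,x)$ hold if $\lambda(p)<j$ and $\eta_{\lambda(p)}(x)=1$. Let $\mathrm{Seen}(p,x,y)$ hold if some $\eta_i$ with $i\le\lambda(p)$ satisfies $(x,y)$. All five implications then hold.

(b) Take $\ell$, $K$ and $\lambda$ from Lemma 3(b), so that $g(|K|)\le\ell\le\mathrm{dp}(X)$. Choose elements $p_0,\dots,p_\ell$ with $\lambda(p_i)=i$. By the first two implications, $\mathrm{Val}(p_i,\cdot)$ is a linear solution for each $i\in K$. For a pair $(x,y)\in\mathrm{Imp}$, the last implication gives $\mathrm{Seen}(p_\ell,x,y)$. The least $i$ with $\mathrm{Seen}(p_i,x,y)$ then satisfies $\mathrm{ok}(p_i,x,y)$. So these solutions form a $|K|$-cover. ∎

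The structure $D$ has a $1$-cover and infinite depth, so $D\models\Phi_g$.

It remains to see that short covers are hard to achieve.

**Theorem 5.** *From a Horn instance $H$ one can compute in logarithmic space a covering instance $C(H)$ with the following properties. If $H$ is satisfiable, then $C(H)$ has a $1$-cover. Otherwise, $C(H)$ has no $j$-cover with $j\le\lg|H|$.*

*Proof idea.* We evaluate $H$ by a circuit in which the inputs of each gate form a word of an error-correcting code. The circuit gives a linear system over $\mathbb F_2$ in a vector $z$ and a matrix $M$. If $H$ is satisfiable, some solution has $M=zz^{\mathsf T}$. Otherwise, every solution has rank at least $2\lg|H|+2$. Implications from $f^{\mathsf T}Me$ to $z^{\mathsf T}e$, with $e$ and $f$ taken from a small-bias set, distinguish the two cases even against $\lg|H|$ solutions at once. The full proof is in Appendix A.

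## 5 Templates of prescribed parallel complexity

### 5.1 Warm-up: Parallelizability is undecidable

Rulers alone already show that the parallel complexity of a template can depend on an arbitrary computation.

**Theorem 6.** *From a Turing machine $T$ one can compute a finite template with the following properties. If $T$ halts on the empty input, its PCSP is in L. Otherwise, its PCSP is equivalent to Horn satisfiability.*

Thus, if NC ≠ P, membership in NC is undecidable even for templates whose PCSP is known to be in P.

*Proof.* Let $Q$ contain $(j,\ell)$ if $T$ halts on the empty input within $\ell$ steps. Let $\Phi$ say that a Horn instance is satisfiable or has an expansion satisfying $\theta_Q$. Both alternatives are monotone SNP sentences, and so is their disjunction after renaming the variables apart. Apply Theorem 2 to $\Phi$ and the Horn reduct of $D$.

If $T$ does not halt, then $Q$ is empty. By Lemma 3(b), no unsatisfiable instance satisfies $\Phi$, so the gap problem is Horn satisfiability.

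If $T$ halts within $\ell\ge1$ steps, then all instances of depth at least $\ell$ satisfy $\Phi$, by Lemma 3(a). Hence the first-order property $\mathrm{dp}(H)\ge\ell$ solves the gap problem. ∎

### 5.2 Templates for all depth bounds

**Theorem 7.** *For every depth bound $g$ there is a finite template $(\mathbf A,\mathbf B)$ such that $\mathrm{PCSP}(\mathbf A,\mathbf B)$ is equivalent to $\mathrm{Horn}_g$.*

*Proof.* By Theorem 2, it suffices to show that $\mathrm{Gap}(D,\Phi_g)$ is equivalent to $\mathrm{Horn}_g$.

*Reducing $\mathrm{Horn}_g$ to the gap problem.* Map $H$ to the disjoint union $X$ of $H$ and $C(H)$, viewed as a $\tau$-structure. If $H$ is satisfiable, then a satisfying assignment and a $1$-cover together give $X\to D$.

Now let $\mathrm{dp}(H)\le g(\lg|H|)$, and suppose that $X\models\Phi_g$. By Lemma 4(b), the structure $X$ has a $j$-cover with
$$g(j)\le\mathrm{dp}(X)=\mathrm{dp}(H)\le g(\lg|H|).$$
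Since $g$ is strictly increasing, $j\le\lg|H|$. Restricting this cover to $C(H)$ contradicts Theorem 5.

*Reducing the gap problem to $\mathrm{Horn}_g$.* Let $X$ have $n$ elements, and let $j=\lg(n^2)$. Call $X$ *consistent* if it has a linear solution and each pair in $\mathrm{Imp}$ is satisfied by some linear solution.

A consistent structure has a $j$-cover. Indeed, the linear solutions form an affine space over $\mathbb F_2$. Those that violate a given pair in $\mathrm{Imp}$ form a proper affine subspace or the empty set. So $j$ independent uniform solutions all violate the pair with probability at most $2^{-j}$, and there are at most $n^2<2^j$ pairs.

Consistency amounts to polynomially many independent solvability tests for linear systems, so it is in $\mathsf{NC}^2$. Take circuits for inconsistency with negations only at the inputs, and let $H'$ be the associated Horn instance for the input $X$. If $X$ is consistent, then $H'$ is satisfiable. Otherwise $\mathrm{dp}(H')\le\kappa j^2$, for a fixed integer $\kappa\ge1$.

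Map $X$ to the disjoint union $H$ of its Horn reduct, the instance $H'$, and $2^{\kappa j}$ isolated elements. This is computable in logarithmic space, and
$$g(\lg|H|)\ge g(\kappa j)\ge\max\big(g(j),\kappa j^2\big).$$
If $X\to D$, then $X$ is consistent and its Horn reduct is satisfiable, so $H$ is satisfiable.

Suppose that $X\not\models\Phi_g$. If $X$ is inconsistent, then $\mathrm{dp}(H)\le\kappa j^2$. If $X$ is consistent, it has a $j$-cover, and Lemma 4(a) gives $\mathrm{dp}(H)\le\mathrm{dp}(X)<g(j)$. In both cases $H$ is a no-instance of $\mathrm{Horn}_g$. ∎

**Corollary 8.** *For every $i\ge2$, some finite template has an $\mathsf{SAC}^i$-complete PCSP.*

*Proof.* Let $g(j)=j^i$. Unrolling the definition of the sets $V_t$ shows that the property $\mathrm{dp}(H)\le(\lg|H|)^i$ is in $\mathsf{SAC}^i$. Its complement solves $\mathrm{Horn}_g$.

For hardness, take a language in $\mathsf{SAC}^i$ and circuits for its complement. Map an input to the associated Horn instance. Then add polynomially many isolated elements, so that $(\lg|H|)^i$ is at least the depth of the circuit. ∎

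### 5.3 Templates of intermediate complexity

We finally choose depth bounds by Ladner's method of delayed diagonalization [19].

**Theorem 9.** *If NC ≠ P, then there are finite-template PCSPs $\Pi_1,\Pi_2,\dots$ in P that are neither in NC nor P-hard. Moreover, $\Pi_{i+1}$ reduces to $\Pi_i$, but $\Pi_i$ does not reduce to $\Pi_{i+1}$.*

*Proof.* We prove the following claim.

> Let $g$ be a depth bound with $\mathrm{Horn}_g\notin\mathsf{NC}$. Then there is a depth bound $g'\le g$ such that $\mathrm{Horn}_{g'}\notin\mathsf{NC}$ and $\mathrm{Horn}_g$ does not reduce to $\mathrm{Horn}_{g'}$.

The claim suffices. If $g'\le g$, the identity reduces $\mathrm{Horn}_{g'}$ to $\mathrm{Horn}_g$. For $g_0(j)=4^j$, the problem $\mathrm{Horn}_{g_0}$ is Horn satisfiability, which is not in NC by assumption. Iterating the claim gives a strictly descending chain below this problem, and Theorem 7 turns its members into PCSPs.

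To prove the claim, fix effective enumerations $N_0,N_1,\dots$ of deciders for the languages in NC, and $\rho_0,\rho_1,\dots$ of the logspace functions. Both are obtained from machines with explicit resource bounds. We have to meet the following requirements.

- Requirement $2i$: the decider $N_i$ errs on some yes-instance or no-instance of $\mathrm{Horn}_{g'}$.
- Requirement $2i+1$: the map $\rho_i$ fails on some instance as a reduction from $\mathrm{Horn}_g$ to $\mathrm{Horn}_{g'}$.

Whether a given instance witnesses a requirement can be decided from finitely many values of $g'$.

We define $g'$ together with a stage function $f$. Let $g'(0)=0$ and $f(1)=0$. For $j\ge1$, let
$$g'(j)=\begin{cases}g(j)&\text{if $f(j)$ is even,}\\ \max\big(g'(j-1)+1,\ j^2\big)&\text{if $f(j)$ is odd.}\end{cases}$$
To obtain $f(j+1)$, search through all Horn instances, in a fixed order, for a witness to requirement $f(j)$. Abort after $j$ steps, or as soon as a value $g'(j')$ with $j'>j$ is needed. Looking up an earlier value counts as one step. Set $f(j+1)=f(j)+1$ if a witness is found, and $f(j+1)=f(j)$ otherwise.

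By induction, $j^2\le g'(j)\le g(j)$, and $g'$ is strictly increasing. It is computable in time polynomial in $j$, so it is a depth bound.

Suppose that $f$ is eventually constant. The corresponding requirement then has no witness, since the search would find one for large $j$.

- If the final value is $2i$, then $N_i$ solves $\mathrm{Horn}_{g'}$. This problem differs from $\mathrm{Horn}_g$ on only finitely many instances, so $\mathrm{Horn}_g\in\mathsf{NC}$.
- If the final value is $2i+1$, then $\rho_i$ reduces $\mathrm{Horn}_g$ to $\mathrm{Horn}_{g'}$. Here $g'(j)=O(j^2)$, so $O(\log^2n)$ rounds of propagation solve $\mathrm{Horn}_{g'}$. Again $\mathrm{Horn}_g\in\mathsf{NC}$.

Both cases contradict the assumption. Hence $f$ is unbounded, and all requirements are met. ∎

A stronger assumption gives an example without diagonalization.

**Example 10.** Let $g(j)=j^2\cdot2^{\lceil\sqrt j\rceil}$. The problem $\mathrm{Horn}_g$ has circuits of polynomial size and depth $2^{O(\sqrt{\log n})}$. On the other hand, padding a Horn instance from $n$ to $2^{(\lg n)^2}$ elements makes it satisfy the promise of $\mathrm{Horn}_g$. So the PCSP for $g$ is neither P-hard nor in NC, unless $\mathsf P\subseteq\mathsf{DSPACE}(2^{O(\sqrt{\log n})})$.

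## 6 Summary and discussion

Finite templates can enforce a prescribed relation between the size of an instance and the number of propagation rounds that matter for it. As a result, PCSPs admit no dichotomy between NC and P-hardness unless NC = P. The templates we construct are large, and we do not know whether templates with two Boolean structures behave in the same way.

Our argument does not yield an NP-intermediate PCSP. The length of a ruler is bounded by the depth of a Horn refutation, and such refutations can be found in polynomial time. An analogous construction above P would need a different way to bound the ruler.

## A Appendix for Section 4: Hardness of covering

We prove Theorem 5. Fix a Horn instance $H$, and let
$$b=\lg|H|\ge1,\qquad r=2b+1.$$

### A.1 From Horn instances to robust circuits

A *robust circuit* over an alphabet $\Sigma$ is a sequence of gates $v$, each with a value $\mathrm{val}(v)\in\Sigma$. A *constant gate* is labelled with its value. Every other gate is an *inner gate*. It is labelled with a list $v_1,\dots,v_m$ of $m\ge1$ earlier gates, a code $C_v\subseteq\Sigma^m$, and the table of a function $F_v\colon C_v\to\Sigma$. We require two properties.

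- The word $c_v=(\mathrm{val}(v_1),\dots,\mathrm{val}(v_m))$ lies in $C_v$, and $\mathrm{val}(v)=F_v(c_v)$.
- Distinct words of $C_v$ agree in fewer than $m/r$ positions.

The values of the inner gates are not part of the description of the circuit.

**Lemma 11.** *From $H$ one can compute in logarithmic space a robust circuit, an inner gate $o$ and a symbol $\top\in\Sigma$ such that $\mathrm{val}(o)=\top$ if and only if $H$ is satisfiable.*

*Proof.* Unrolling $|H|$ rounds of propagation gives a layered monotone circuit of fan-in two that detects unsatisfiability. Replace each layer by two layers of NAND gates, and negate the output by one more NAND gate. The result has layers $0,\dots,s$ with at most $w$ gates each, where $s$ and $w$ are polynomial in $|H|$. Layer $0$ consists of known bits. One gate in layer $s$ has value $1$ exactly if $H$ is satisfiable.

*Parameters.* Let $h=\lceil\sqrt b\,\rceil+1$, and let $d\ge1$ be least with $h^d\ge w$. Choose a prime $q$ with $3hr<q\le6hr$. As $r\le3h^2$ and $h\ge2$, we have $q\le18h^3\le h^8$. Therefore
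$$q^d\le(hw)^8\qquad\text{and}\qquad q^{6h}\le h^{48h}=2^{O(b)}\tag{2}$$
are both polynomial in $|H|$.

Let $G=\{0,\dots,h-1\}\subseteq\mathbb F_q$. After adding dummy gates, we index each layer by $G^d$. Gate $a$ of layer $t+1$ has inputs $\mathrm{left}_t(a)$ and $\mathrm{right}_t(a)$ in layer $t$.

*Polynomials.* For $a\in G^d$, let $\chi_a$ be the polynomial over $\mathbb F_q$ of degree less than $h$ in each of its $d$ variables that is $1$ at $a$ and $0$ elsewhere on $G^d$. Let $E_0$ be the sum of the $\chi_a$ over the gates $a$ of layer $0$ that have value $1$. For $0\le t<s$ and $u,x\in\mathbb F_q^d$, define the $\mathbb F_q^2$-valued functions
$$\begin{aligned}
\beta_t(u,x)&=\sum_{a\in G^d}\chi_a(u)\cdot\big(\chi_{\mathrm{left}_t(a)}(x),\ \chi_{\mathrm{right}_t(a)}(x)\big),\\
S_{t,d}(u,x)&=E_t(x)\cdot\beta_t(u,x),\\
S_{t,i-1}(u,x_1,\dots,x_{i-1})&=\sum_{\xi\in G}S_{t,i}(u,x_1,\dots,x_{i-1},\xi)\qquad(i=d,\dots,1).
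\end{aligned}$$
Let $E_{t+1}(u)$ be $1$ minus the product of the two components of $S_{t,0}(u)$. Summing over $x\in G^d$ gives
$$S_{t,0}(u)=\sum_{a\in G^d}\chi_a(u)\cdot\big(E_t(\mathrm{left}_t(a)),\ E_t(\mathrm{right}_t(a))\big).$$
By induction, $E_t$ agrees with layer $t$ on $G^d$ and has degree at most $2(h-1)$ in each variable. Consequently, both components of $S_{t,i}$ have degree at most $3(h-1)$ in $x_i$.

*Gates.* Let $\Sigma=\mathbb F_q^2$, and represent a scalar $c$ by $(c,0)$. For each of the functions $E_t$ and $S_{t,i}$, the robust circuit has one gate per tuple of arguments from $\mathbb F_q$.

- The gates for $E_0$ are constant.
- The gate $S_{t,d}(u,x)$ has the single input $E_t(x)$, and the gate $E_{t+1}(u)$ has the single input $S_{t,0}(u)$. Their code is $\Sigma$, in which distinct words agree in no position. Their functions are $(c,c')\mapsto c\cdot\beta_t(u,x)$ and $(c,c')\mapsto(1-cc',0)$, respectively.
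- The gate $S_{t,i-1}(u,x_1,\dots,x_{i-1})$ has the $q$ inputs $S_{t,i}(u,x_1,\dots,x_{i-1},\xi)$ for $\xi\in\mathbb F_q$. Its code consists of the value tables of all pairs of univariate polynomials of degree at most $3(h-1)$. Its function adds the entries at the positions in $G$. The code has at most $q^{6h}$ words, and distinct words agree in at most $3(h-1)<q/r$ positions.

Let $o$ be the gate for $E_s$ at the index of the output gate, and let $\top=(1,0)$.

By (2), names of gates and coefficient lists of codewords have $O(b)$ bits. The values $\chi_a(x)$, $E_0(x)$ and $\beta_t(u,x)$ are given by explicit sums and products over index sets of polynomial size. So the whole description can be written in logarithmic space. ∎

### A.2 From robust circuits to a rank gap

Let $I$ be the set of pairs $(v,c)$ such that $v$ is an inner gate and $c\in C_v$. We define a linear system $\mathcal E$ over $\mathbb F_2$. Its unknowns are $y_{v,\sigma}$ for all gates $v$ and all $\sigma\in\Sigma$, a vector $z\in\mathbb F_2^I$, and a matrix $M\in\mathbb F_2^{I\times I}$. Its equations are as follows.

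- **(E1)** For a constant gate $v$, the unknown $y_{v,\sigma}$ is $1$ if $\sigma$ is the label of $v$, and $0$ otherwise. In addition, $y_{o,\top}=1$.
- **(E2)** For an inner gate $v$ with inputs $v_1,\dots,v_m$, for $p\in[m]$ and for $\sigma\in\Sigma$,
$$y_{v_p,\sigma}=\sum_{c\in C_v:\ c(p)=\sigma}z_{v,c}\qquad\text{and}\qquad y_{v,\sigma}=\sum_{c\in C_v:\ F_v(c)=\sigma}z_{v,c}.$$
- **(E3)** For an inner gate $v$ and $c,c'\in C_v$, the entry $M_{(v,c),(v,c')}$ equals $z_{v,c}$ if $c=c'$, and $0$ otherwise.

**Lemma 12.** *If $H$ is satisfiable, then $\mathcal E$ has a solution with $M=zz^{\mathsf T}$. Otherwise, every solution has $\operatorname{rank}M\ge2b+2$.*

*Proof.* If $H$ is satisfiable, let $y_{v,\cdot}$ be the indicator vector of $\mathrm{val}(v)$, let $z_{v,\cdot}$ be the indicator vector of $c_v$, and let $M=zz^{\mathsf T}$. This is a solution.

Now consider any solution with $\operatorname{rank}M\le r$. By (E3), the block of $M$ that belongs to an inner gate $v$ is a diagonal matrix with diagonal $z_{v,\cdot}$. So this vector has at most $r$ non-zero entries.

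We show by induction along the circuit that $y_{v,\cdot}$ is the indicator vector of $\mathrm{val}(v)$. For constant gates this is (E1). For an inner gate with $m$ inputs, let $Z\subseteq C_v$ be the symmetric difference of $\{c_v\}$ and the support of $z_{v,\cdot}$. Then $|Z|\le r+1$. By (E2) and the induction hypothesis, for every position $p$ and symbol $\sigma$, an even number of words in $Z$ have $\sigma$ at position $p$.

Suppose that $Z$ contains a word $c$. At each of the $m$ positions, $c$ agrees with another word of $Z$. But there are at most $r$ other words, and each agrees with $c$ in fewer than $m/r$ positions. This is impossible, so $Z$ is empty. Hence $z_{v,\cdot}$ is the indicator vector of $c_v$, and (E2) completes the induction step.

Finally, $y_{o,\top}=1$ gives $\mathrm{val}(o)=\top$. So $H$ is satisfiable. ∎

### A.3 From the rank gap to covers

Let $\varepsilon=2^{-2b-1}$. We use the small-bias set of Alon, Goldreich, Håstad and Peralta [2], and include the short argument.

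**Lemma 13.** *One can compute in logarithmic space a non-empty multiset $\mathcal F\subseteq\mathbb F_2^I$ such that, for every affine subspace $U$ of codimension $k$,*
$$\Big|\Pr_{f\in\mathcal F}[f\in U]-2^{-k}\Big|\le\varepsilon.$$

*Proof.* Identify $I$ with $\{0,\dots,|I|-1\}$. Let $t$ be least with $2^t\ge|I|/\varepsilon$, so that $t=O(b)$. Identify $\mathbb F_{2^t}$ with $\mathbb F_2^t$ through an irreducible polynomial, which can be found by exhaustive search in space $O(t)$. For all $\alpha,\gamma\in\mathbb F_{2^t}$, put the vector $(\langle\alpha^i,\gamma\rangle)_{i\in I}$ into $\mathcal F$.

For $a\in\mathbb F_2^I\setminus\{0\}$, the mean of $(-1)^{\langle a,f\rangle}$ over $\mathcal F$ is the probability that $\alpha$ is a root of the non-zero polynomial $\sum_ia_iX^i$. It therefore lies between $0$ and $\varepsilon$. The indicator function of $U$ is $2^{-k}$ times the sum of the constant $1$ and $2^k-1$ such characters, taken with signs. The bound follows. ∎

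*Proof of Theorem 5.* For all $e,f\in\mathcal F$, extend $\mathcal E$ by unknowns $u_e$ and $w_{f,e}$ and by the equations
$$u_e=z^{\mathsf T}e,\qquad w_{f,e}=f^{\mathsf T}Me.$$
The unknowns become elements of $C(H)$, and $\mathrm{Imp}$ consists of all pairs $(w_{f,e},u_e)$.

The equations are expressed with $\mathrm{One}$ and $\mathrm{Sum}$. An element in $\mathrm{One}$ provides the constant $1$, and an element $x$ with $\mathrm{Sum}(x,x,x)$ provides the constant $0$. Long sums are split using new elements for the partial sums. The linear solutions of $C(H)$ then correspond to the solutions of $\mathcal E$, and $C(H)$ is computable in logarithmic space.

If $H$ is satisfiable, take a solution with $M=zz^{\mathsf T}$. It has $w_{f,e}=(f^{\mathsf T}z)\cdot u_e$, so it violates no pair and forms a $1$-cover.

Now let $H$ be unsatisfiable. As $\mathrm{Imp}$ is non-empty, there is no $0$-cover. Consider $j$ solutions of $\mathcal E$, where $1\le j\le b$, with vectors $z_1,\dots,z_j$ and matrices $M_1,\dots,M_j$. We find a pair that all of them violate.

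*Choosing $f$.* For a set $J\subseteq[j]$ of odd size, the sum of the solutions indexed by $J$ is again a solution. By Lemma 12, the matrix $M_J=\sum_{i\in J}M_i$ has rank at least $2b+2$. The span $Z$ of $z_1^{\mathsf T},\dots,z_j^{\mathsf T}$ has dimension at most $b$. Hence the subspace
$$U_J=\{f\mid f^{\mathsf T}M_J\in Z\}$$
has codimension at least $b+2$. By Lemma 13, it contains at most a fraction $2^{-b-2}+\varepsilon\le2^{-b-1}$ of $\mathcal F$. There are at most $2^{b-1}$ sets $J$ of odd size, so some $f\in\mathcal F$ lies in none of the $U_J$. Fix such an $f$.

*Choosing $e$.* Consider the linear system
$$z_i^{\mathsf T}e=0,\qquad f^{\mathsf T}M_i\,e=1\qquad(i\in[j])$$
in the unknown $e\in\mathbb F_2^I$. If it were unsolvable, some of its equations would add up to $0=1$. The equations of the second kind among them would be indexed by a set $J$ of odd size with $f^{\mathsf T}M_J\in Z$, contrary to the choice of $f$.

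So its solutions form an affine subspace of codimension at most $2b$. Since $2^{-2b}>\varepsilon$, Lemma 13 gives a solution $e\in\mathcal F$. Each of the $j$ solutions of $\mathcal E$ then has $w_{f,e}=1$ and $u_e=0$. They all violate the pair $(w_{f,e},u_e)$, so they do not form a cover. ∎
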